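\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\newcommand{\Mlt}{\mathrm{Mlt}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\inv}{^{-1}}
\newcommand{\ldiv}{\backslash}
\newcommand{\sbl}[1]{\langle#1\rangle}

\title{A Short Proof of the Odd Order Theorem for Automorphic Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A loop is automorphic when its inner mapping group acts on it by automorphisms. Kinyon, Kunen, Phillips and Vojt\v{e}chovsk\'y proved that automorphic loops of odd order are solvable and satisfy the Lagrange and Cauchy Theorems. Their proof passes through Glauberman's theory of Bruck loops and a correspondence with Lie rings.

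We give a short proof which needs neither. Inversion is an isolated involution in the group it generates together with the translations. This forces a simple automorphic loop of odd order to have an affine multiplication group, and a few lines of bilinear algebra then show that the loop is cyclic. The only deep results used are the $Z^*$-Theorem and the Feit--Thompson Theorem for groups, both of which also underlie the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a set with a multiplication and a neutral element $1$. Then $Q$ is a \emph{loop} if all the \emph{translations} $L_x: y\mapsto xy$ and $R_x: y\mapsto yx$ are permutations of $Q$. We apply mappings on the right, and we write $x\ldiv y = yL_x\inv$ and $y/x = yR_x\inv$. The group generated by the translations is the \emph{multiplication group} $\Mlt(Q)$. Its elements fixing $1$ are the \emph{inner mappings}, and they form a subgroup $\Inn(Q)$. Following Bruck and Paige \cite{BP}, we study the loops all of whose inner mappings are automorphisms, now called \emph{automorphic}. For general facts about loops we refer to \cite{Bruck}.

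Glauberman \cite{Gl1,Gl2} extended the Odd Order Theorem from groups to Bruck loops and Moufang loops. Jedli\v{c}ka, Kinyon and Vojt\v{e}chovsk\'y \cite{JKV} extended it to commutative automorphic loops. The general automorphic case is the main result of Kinyon, Kunen, Phillips and Vojt\v{e}chovsk\'y \cite{KKPV}: \emph{an automorphic loop $Q$ of odd order is solvable, the order of each subloop divides $|Q|$, and each prime divisor of $|Q|$ is the order of an element.}

The proof in \cite{KKPV} first constructs a quandle, a twisted subgroup and a Bruck loop from $Q$. It then applies Glauberman's theorems to the Bruck loop and shows that characteristic subloops can be carried back to $Q$. Finally, it sets up a correspondence between certain automorphic loops and certain Lie rings. The later exposition in \cite{Voj} follows the same route, and we know of no other. In this paper we prove all three assertions without any of these constructions, working directly with permutations of $Q$.

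We quote two theorems on finite groups, Glauberman's $Z^*$-Theorem and the Feit--Thompson Theorem. Neither is a new ingredient, for the solvability of Bruck loops of odd order, quoted in \cite{KKPV}, is itself derived from these two theorems; see \cite[(5.6), (5.7), (5.10)]{AKP}. The Feit--Thompson Theorem is moreover a special case of the result being proved. Apart from these we use only basic facts about subloops and factor loops, listed in \S\ref{sec:prelim}.

\subsection{Summary of the proof}

\S\ref{sec:prelim} collects the quoted results and, for completeness, reproves the two elementary properties of automorphic loops that we need.

\S\ref{sec:inversion}: If $|Q|>1$ is odd, the inversion mapping $J$ has exactly one fixed point, and so it commutes with none of its other conjugates in $\sbl{J}\Mlt(Q)$. This produces a nontrivial abelian normal subgroup of $\Mlt(Q)$. The idea of applying the $Z^*$-Theorem to inversion comes from Glauberman's work on Bruck loops.

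\S\ref{sec:simple}: If $Q$ is also simple, that subgroup is regular and defines an addition on $Q$. The difference $xy-x-y$ is then biadditive for free, and we show that it vanishes. Our model here is the work of Grishkov, Kinyon and Nagy \cite{GKN} on automorphic $2$-loops. They apply the Baer--Suzuki Theorem to the conjugates of $J$, and they study the same difference in an affine multiplication group, following Wright \cite{Wright}. The identity \eqref{eq:key} and its consequence \eqref{eq:metabelian} occur for Lie rings in \cite[\S 5]{KKPV}. We obtain \eqref{eq:key} by comparing just two inner mappings, and we never need the Jacobi identity.

\S\ref{sec:main}: A single routine induction now yields solvability together with the Lagrange and Cauchy Theorems.

\section{Preliminaries}
\label{sec:prelim}

The \emph{normal} subloops of a loop $Q$ are the kernels of its homomorphisms. The fibers of a homomorphism with kernel $N$ are the cosets of $N$, so $|Q|=|N|\,|Q/N|$. We call $Q$ \emph{solvable} if there is a chain $1=Q_0\unlhd Q_1\unlhd\cdots\unlhd Q_n=Q$ whose factors are abelian groups. We call $Q$ \emph{simple} if $Q\neq 1$ and its only normal subloops are $1$ and $Q$.

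A loop $Q\ne 1$ is simple exactly when $\Mlt(Q)$ is primitive \cite{Albert}. In that case every nontrivial normal subgroup of $\Mlt(Q)$ is transitive. The class of automorphic loops is closed under taking subloops and factor loops \cite[Thm.~2.2]{BP}.

For a finite group $X$, let $O(X)$ be its largest normal subgroup of odd order.

\begin{theorem}[$Z^*$-Theorem \cite{GlZ}]
\label{thm:zstar}
Let $j$ be an involution in a finite group $X$. If $j$ commutes with none of its conjugates other than itself, then the image of $j$ in $X/O(X)$ is central.
\end{theorem}

\begin{theorem}[Feit--Thompson Theorem \cite{FT}]
\label{thm:ft}
Groups of odd order are solvable.
\end{theorem}

Part (i) of the next result is due to Bruck and Paige \cite{BP}, and part (ii) to Johnson, Kinyon, Nagy and Vojt\v{e}chovsk\'y \cite{JKNV}. The proofs are small variations on those in \cite[Lecture~1]{Voj}. They use the inner mappings
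\[
T_x=R_xL_x\inv,\qquad L_{x,y}=L_xL_yL_{yx}\inv,\qquad R_{x,y}=R_xR_yR_{xy}\inv .
\]

\begin{proposition}
\label{prp:basic}
Let $Q$ be an automorphic loop.
\begin{enumerate}
\item[(i)] Each $x\in Q$ generates a group. In particular, $x$ has a two-sided inverse $x\inv$.
\item[(ii)] $(uv)\inv=v\inv u\inv$ for all $u$, $v\in Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $F$ consist of the elements fixed by every inner mapping that fixes $x$. Since inner mappings are automorphisms, $F$ is a subloop, and it contains $x$. Let $a\in Q$ and $b$, $c\in F$. The automorphism $T_x$ fixes $x$, so $(xa)T_x=x\cdot (a)T_x=ax$, that is, $(xa)x=x(ax)$. This says that $L_{a,x}$ fixes $x$. Hence $L_{a,x}$ fixes $c$, that is, $(xa)c=x(ac)$. This says that $R_{a,c}$ fixes $x$. Hence $R_{a,c}$ fixes $b$, that is, $(ba)c=b(ac)$. Taking $a\in F$, we see that $F$ is a group.

(ii) Let $x$, $y\in Q$ and put $h=L_{y,x}$, so that $zh=(xy)\ldiv(x(yz))$. We saw above that $xh=x$, and clearly $(y\inv)h=(xy)\ldiv x$. Therefore
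\[
(x/y\inv)h=x/((xy)\ldiv x)=xy,\qquad\text{while}\qquad (y\ldiv x\inv)h=(xy)\ldiv 1=(xy)\inv .
\]
Since $h$ is an automorphism, $(x/y\inv)\inv=y\ldiv x\inv$. With $x=uv$ and $y=v\inv$ this becomes $u\inv=v\inv\ldiv(uv)\inv$, which is (ii).
\end{proof}

\section{The inversion mapping}
\label{sec:inversion}

For an automorphic loop $Q$, define $J:Q\to Q$ by $xJ=x\inv$. Then $J^2$ is the identity, and $J$ commutes with all automorphisms of $Q$, hence with $\Inn(Q)$. Proposition \ref{prp:basic}(ii) gives $JR_xJ=L_{x\inv}$ and $JL_xJ=R_{x\inv}$, so $J$ normalizes $\Mlt(Q)$. Thus
\[
X=\sbl{J}\,\Mlt(Q)
\]
is a group of permutations of $Q$ in which $\Mlt(Q)$ has index at most $2$.

The following parity argument appears in \cite[\S 4]{KKPV}, where it is credited to Wanless.

\begin{lemma}
\label{lem:fixed}
In an automorphic loop $Q$ of odd order, $1$ is the only fixed point of $J$.
\end{lemma}

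\begin{proof}
Let $c=c\inv$. If $xy=c$, then also $y\inv x\inv=c$. Hence $(x,y)\mapsto(y\inv,x\inv)$ is a permutation of order at most $2$ of the $|Q|$ solutions of $xy=c$. As $|Q|$ is odd, some solution is fixed. For this solution $y=x\inv$, and so $c=1$.
\end{proof}

\begin{proposition}
\label{prp:normal}
Let $Q\neq 1$ be an automorphic loop of odd order. Then $\Mlt(Q)$ contains a nontrivial abelian subgroup $V$ which is normal in $X$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:fixed}, $J$ is an involution. Its conjugates in $X$ are the mappings $J^g=g\inv Jg$ with $g\in\Mlt(Q)$, and the only fixed point of $J^g$ is $(1)g$. If $J$ commutes with $J^g$, then $J$ fixes this point. Then $(1)g=1$, so $g\in\Inn(Q)$ and $J^g=J$.

By Theorem \ref{thm:zstar}, $J$ is central modulo $O(X)$. But $J$ is not central in $X$, because $J^{R_x}$ fixes $x$ for every $x\in Q$. Hence $O(X)\neq 1$. By Theorem \ref{thm:ft}, the derived series of $O(X)$ has a last nontrivial term $V$, which is abelian and normal in $X$. Since $|V|$ is odd and $|X:\Mlt(Q)|\le 2$, we have $V\le\Mlt(Q)$.
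\end{proof}

\section{Simple automorphic loops of odd order}
\label{sec:simple}

\begin{proposition}
\label{prp:simple}
A simple automorphic loop $Q$ of odd order is a cyclic group of prime order.
\end{proposition}

\begin{proof}
The group $V$ of Proposition \ref{prp:normal} is transitive because $Q$ is simple, and it is then regular because it is abelian. Let $t_y$ be the element of $V$ taking $1$ to $y$, and put $x+y=xt_y$. Then $(Q,+)$ is an abelian group isomorphic to $V$. It has the same neutral element as the loop, and we now denote this element by $0$. If $g\in X$ fixes $0$, then $g\inv t_yg=t_{yg}$, so that $(x+y)g=xg+yg$. Thus \emph{every element of $X$ fixing $0$ is additive}.

In particular, $J$ is additive. It therefore fixes $x+xJ$, and Lemma \ref{lem:fixed} yields $x\inv=-x$. The inner mappings $R_yt_y\inv:x\mapsto xy-y$ and $L_xt_x\inv:y\mapsto xy-x$ are additive as well. Hence the bracket
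\[
[x,y]=xy-x-y
\]
is additive in each argument. From $[x,-x]=xx\inv=0$ we get $[x,x]=0$, and so $[x,y]=-[y,x]$.

The inner mapping $R_zt_z\inv:x\mapsto x+[x,z]$ preserves both the addition and the loop multiplication, so it preserves the bracket:
\[
\big[\,x+[x,z],\;y+[y,z]\,\big]=[x,y]+[[x,y],z].
\]
Add this equation to the one obtained by replacing $z$ with $-z$. All terms linear in $z$ cancel, and what remains is $2[[x,z],[y,z]]=0$. Since $|Q|$ is odd,
\begin{equation}
\label{eq:key}
[[x,z],[y,z]]=0\qquad\text{for all }x,\,y,\,z\in Q.
\end{equation}

The expression $[[a,b],[c,d]]$ is additive in each of its four variables. By \eqref{eq:key} and skew-symmetry, it vanishes when $b=d$ and also when $a=c$. It therefore changes sign when $b$ and $d$ are interchanged, and also when $a$ and $c$ are interchanged. Making both interchanges, we find
\[
[[a,b],[c,d]]=[[c,d],[a,b]]=-[[a,b],[c,d]].
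\]
Using once more that $|Q|$ is odd, we obtain
\begin{equation}
\label{eq:metabelian}
[[a,b],[c,d]]=0\qquad\text{for all }a,\,b,\,c,\,d\in Q.
\end{equation}

Let $W$ be the subgroup of $(Q,+)$ generated by all brackets. Since $xy\equiv x+y$ modulo $W$, the mapping $x\mapsto x+W$ is a homomorphism from the loop $Q$ onto the group $(Q,+)/W$. Its kernel $W$ is thus $0$ or $Q$. By \eqref{eq:metabelian}, the bracket vanishes on $W\times W$, so in either case it vanishes identically. Hence $xy=x+y$, and $Q$ is a simple abelian group.
\end{proof}

\section{The Odd Order, Lagrange and Cauchy Theorems}
\label{sec:main}

\begin{theorem}[Kinyon, Kunen, Phillips and Vojt\v{e}chovsk\'y \cite{KKPV}]
\label{thm:main}
The following hold in every automorphic loop $Q$ of odd order.
\begin{enumerate}
\item[(i)] $Q$ is solvable.
\item[(ii)] The order of each subloop $S$ of $Q$ divides $|Q|$.
\item[(iii)] Each prime divisor $p$ of $|Q|$ is the order of some element of $Q$.
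\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $|Q|$. If $Q$ is trivial or simple, then it is a cyclic group by Proposition \ref{prp:simple}, and all three claims are clear. Otherwise choose a normal subloop $N$ with $1<N<Q$, and let $\pi:Q\to Q/N$ be the natural homomorphism. Both $N$ and $Q/N$ are automorphic loops of smaller odd order, so the theorem holds for them.

(i) A chain with abelian factors for $N$, followed by the preimage under $\pi$ of such a chain for $Q/N$, is such a chain for $Q$.

(ii) The restriction of $\pi$ to $S$ has kernel $S\cap N$. Hence $|S|=|S\cap N|\,|S\pi|$, and this divides $|N|\,|Q/N|=|Q|$.

(iii) If $p$ divides $|N|$, then $N$ has an element of order $p$. If not, then $p$ divides $|Q/N|$, and $x\pi$ has order $p$ for some $x\in Q$. The cyclic group $\sbl{x}$ then has order divisible by $p$, and so it contains an element of order $p$.
\end{proof}

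\section{An open problem}

Since groups are automorphic loops, any proof of Theorem \ref{thm:main} must use or reprove the Feit--Thompson Theorem. The $Z^*$-Theorem enters only once, in Proposition \ref{prp:normal}, and we do not know whether it can be avoided.

\begin{problem}
Can Theorem \ref{thm:main} be deduced from the Feit--Thompson Theorem by elementary means, without the $Z^*$-Theorem?
\end{problem}

\end{document}
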